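\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\title[Coisotropic rigidity from Brouwer's theorem]{Coisotropic $C^0$--rigidity from Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Humili\`ere, Leclercq and Seyfaddini: if a symplectic homeomorphism takes a coisotropic submanifold onto a smooth submanifold, then the latter is coisotropic and the characteristic foliations correspond. Beyond calculus and a Darboux-type normal form, the proof uses only Brouwer's fixed point theorem.
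\end{abstract}

\maketitle

\section{Introduction and main results}

Let $C$ be a submanifold of a symplectic manifold $(M,\omega)$, and let $(TC)^\omega$ be the symplectic orthogonal of its tangent bundle. One says that $C$ is coisotropic when $(TC)^\omega\subset TC$. In that case $(TC)^\omega$ is tangent to a foliation $\F$ of $C$, the characteristic foliation, whose leaf through $p$ we write $\F(p)$. Both notions are defined through derivatives. Nevertheless, Humili\`ere, Leclercq and Seyfaddini discovered that they are respected by symplectic homeomorphisms, which are merely $C^0$--limits of symplectic diffeomorphisms (see Definition \ref{def:sympeo}). The purpose of this note is to give an elementary proof of their theorem.

\begin{theo}[{\cite[Theorem 1]{HLS}}]\label{theo:main}
Let $\theta\colon U\to V$ be a symplectic homeomorphism, with $U$ open in $(M,\omega)$, and let $C\subset M$ be a smooth coisotropic submanifold. Suppose that $C'=\theta(C\cap U)$ is a smooth submanifold. Then $C'$ is coisotropic, and $\theta$ takes each characteristic leaf of $C\cap U$ onto a characteristic leaf of $C'$.
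\end{theo}

Nothing is assumed to be compact or closed here. Applied to graphs, the theorem gives the Gromov--Eliashberg Theorem. It was preceded by results of Laudenbach--Sikorav on limits of closed Lagrangians \cite{LS94} and of Opshtein on characteristics of hypersurfaces \cite{Op}.

The original proof goes through $C^0$--Hamiltonian dynamics and rests on Lagrangian spectral invariants. The simplest proof previously known to us is due to Usher \cite{U22}. He characterizes coisotropic submanifolds by a property of the Hofer norm called local rigidity, and sketches how to recover the foliation. His argument takes as input the positivity of the energy needed to disjoin an open set from a compact Lagrangian \cite[Corollary 4.10]{U14}, which is proven with pseudo-holomorphic curves. A spectral counterpart of local rigidity is studied by Viterbo \cite{V22}, and Guillermou \cite{Gu} obtains the Gromov--Eliashberg Theorem from microlocal sheaf theory. The proof below uses none of these theories and quotes no result of symplectic rigidity.

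As in \cite{HLS} and \cite{U22}, the theorem is deduced from a statement about Hamiltonians which vanish on the image of $C$. In this statement the image need not be smooth.

\begin{prop}\label{prop:flow}
Let $\theta\colon U\to V$ be a symplectic homeomorphism, $C\subset U$ a coisotropic submanifold, and $p\in C$. There is an open neighborhood $W\subset V$ of $\theta(p)$ such that every $H\in C^\infty_c(W)$ vanishing on $\theta(C)$ satisfies
\[
\phi_H^t(\theta(p))\in\theta(\F(p))\qquad\text{for all } t\in\R .
\]
\end{prop}

\subsection*{Main tool: an elementary energy-capacity inequality}

All the rigidity we need is contained in the next lemma. It says that a Hamiltonian which is small on a Lagrangian subspace cannot push a given ball about the origin off that subspace.

\begin{lemma}\label{lemm:chord}
Let $\Lambda\subset\R^{2n}$ be a Lagrangian linear subspace, $r>0$, and $K\in C_c^\infty(\R^{2n})$. If $|K|<r^2/2$ on $\Lambda$, then there is a point $z$ with $|z|\leq\sqrt2\,r$ and $\phi_K^1(z)\in\Lambda$.
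\end{lemma}

Inequalities of this type are known. This one is a non-sharp form of the inequality of Lisi--Rieser used in \cite[Lemma 7]{HLS}, and it plays the role of Usher's input. Our contribution is a direct proof. We do not select a critical value of the action and study its properties. Instead, we leave the initial point of the path free and follow a gradient flow of the discretized action for a fixed finite time. If there were no orbit as in the lemma, this flow would lower the action by $r^2$, and Brouwer's theorem shows that this is too much. Since the lemma concerns linear subspaces, it applies as it stands in a chart, with no need for compact Lagrangians or continuous Hamiltonian flows.

The ingredients have classical origins. Discretizing the action goes back to Chaperon \cite{Ch} and Laudenbach--Sikorav \cite{LS85}, and Viterbo \cite{V92} derived energy-capacity inequalities from the resulting generating functions. We use the cruder discrete action of the symplectic Euler scheme (see for instance \cite{LZ}). The linking argument is that of Rabinowitz's saddle point theorem \cite{Ra}, and locating an almost critical point by bounding the speed of the flow is the idea of the quantitative deformation lemma \cite{Wi}. The truncation which ends the proof of Lemma \ref{lemm:chord} is a variant of one in \cite{U22}. Two soft steps are taken from \cite[Section 5]{HLS}: a leaf is locally an intersection of Lagrangians contained in $C$, and it is locally swept out by the flows of functions vanishing on $C$.

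\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes definitions. Lemma \ref{lemm:chord} is proven in Section \ref{sec:energy}, and Proposition \ref{prop:flow} and Theorem \ref{theo:main} in Section \ref{sec:rigidity}. Appendix \ref{sec:appendix}, which is not needed for Theorem \ref{theo:main}, shows that the two dynamical theorems of \cite{HLS} also follow from Proposition \ref{prop:flow}.

\section{Preliminaries}\label{sec:prelim}

Submanifolds are embedded and have no boundary. The Hamiltonian vector field of $H$ is defined by $\omega(X_H,\cdot)=dH$, and its flow is $\phi_H^t$. On $\R^{2n}$, with coordinates $(x,y)\in\R^n\times\R^n$ and the standard form, $X_H=(\partial_yH,-\partial_xH)$. Norms are Euclidean. We use the same notion of symplectic homeomorphism as \cite{HLS}.

\begin{definition}\label{def:sympeo}
A homeomorphism $\theta\colon U\to V$ between open subsets of symplectic manifolds $M$ and $M'$ is symplectic if it is the limit, uniformly on compact sets, of symplectic embeddings $\theta_i\colon U\to M'$, and $\theta^{-1}$ is likewise a limit of symplectic embeddings $V\to M$.
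\end{definition}

We also need the Darboux theorem for coisotropic submanifolds \cite{Go,LM}. Write $x=(x',x'')$ and $y=(y',y'')$ in $\R^{n-k}\times\R^k$. If $C$ is coisotropic of codimension $k$, then each point of $C$ is the origin of a symplectic chart in which $C=\{y''=0\}$. In such a \emph{coisotropic chart}, the characteristic leaves are locally obtained by fixing $(x',y')$ and letting $x''$ vary.

\section{The energy-capacity inequality}\label{sec:energy}

\subsection{A saddle point lemma}

We begin with a statement from calculus.

\begin{lemma}\label{lemm:saddle}
Let $r>0$. For $x\in\R^n$ and $\xi=(v,w)\in\R^m\times\R^m$, let
\[
S(x,\xi)=v\cdot w+h(x,\xi),
\]
where $h$ is smooth, has bounded gradient, and satisfies $|h|<r^2/2$. Then there is a point at which
\[
|x|\leq r,\qquad |\partial_xS|\leq r,\qquad \partial_\xi S=0 .
\]
\end{lemma}

\begin{proof}
Suppose not. On the closed set $\{|x|\leq r,\ |\partial_xS|\leq r\}$, the function $|\partial_\xi S|$ is then positive. It also tends to infinity with $|\xi|$, so it is bounded away from zero on this set. Hence, for a large enough constant $\lambda>0$,
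\[
D:=|\partial_xS|^2+\lambda|\partial_\xi S|^2\geq r^2\qquad\text{whenever } |x|\leq r .
\]
On the open set $\{D>0\}$ consider the vector field
\[
Y=-\frac1D\,\big(\partial_xS,\ \lambda\,\partial_\xi S\big),\qquad\text{for which}\quad dS(Y)=-1 .
\]
Where $|x|\leq r$, its $x$--component has norm at most $1/r$ and its $\xi$--component has norm at most $\sqrt\lambda/r$. A trajectory starting on $\{x=0\}$ therefore cannot reach $\{|x|=r\}$ before time $r^2$. So it is defined on $[0,r^2]$, and during this time $\xi$ moves by at most $\sqrt\lambda\,r$ while $S$ drops by exactly $r^2$.

For $u\in\R^m$, let $(x(u),v(u),w(u))$ be the position at time $r^2$ of the trajectory starting at $(0,u,-u)$. The map
\[
\R^m\to\R^m,\qquad u\mapsto u-\tfrac12\big(v(u)-w(u)\big)
\]
is continuous and takes values in the closed ball of radius $\sqrt\lambda\,r$. By Brouwer's theorem it has a fixed point $u$, and then $v(u)=w(u)$. At the start of the corresponding trajectory $S=-|u|^2+h<r^2/2$, and at its end $S=|v(u)|^2+h>-r^2/2$. Thus $S$ drops by less than $r^2$, a contradiction.
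\end{proof}

\subsection{The discrete action}

The bounds in Lemma \ref{lemm:saddle} do not depend on $m$. We can therefore apply it to finer and finer discretizations of the action.

\begin{proof}[Proof of Lemma \ref{lemm:chord}]
After a unitary change of coordinates, $\Lambda=\{y=0\}$. Assume first that $|K|<r^2/2$ on all of $\R^{2n}$.

Fix an integer $N\geq1$. For $x,v_1,\dots,v_N,w_1,\dots,w_N\in\R^n$, put
\[
z_j=(x+v_1+\dots+v_j,\ w_j)\in\R^{2n},\qquad
S=\sum_{j=1}^N v_j\cdot w_j-\frac1N\sum_{j=1}^NK(z_j).
\]
Lemma \ref{lemm:saddle} applies to $S$, with $m=nN$. At the point it provides, the equations $\partial_{w_j}S=0$ and $\partial_{v_j}S=0$ read
\begin{equation}\label{eq:euler}
v_j=\frac1N\,\partial_yK(z_j),\qquad w_j=\frac1N\sum_{l=j}^N\partial_xK(z_l).
\end{equation}
In particular $\partial_xS=-w_1$, so that $|x|\leq r$ and $|w_1|\leq r$. Below, the constants in $O(\cdot)$ depend only on $K$. By \eqref{eq:euler}, $v_1$ and $w_N$ are $O(1/N)$, and hence
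\begin{equation}\label{eq:ends}
|z_1|\leq\sqrt2\,r+O(1/N),\qquad \operatorname{dist}(z_N,\Lambda)=O(1/N).
\end{equation}
Again by \eqref{eq:euler}, for $j<N$,
\[
z_{j+1}-z_j=\frac1N\big(\partial_yK(z_{j+1}),\,-\partial_xK(z_j)\big)=\frac1N X_K(z_j)+O(1/N^2),
\]
where the second equality holds because the first gives $z_{j+1}-z_j=O(1/N)$. Thus $z_{j+1}=\phi_K^{1/N}(z_j)+O(1/N^2)$. The maps $\phi_K^t$, $t\in[0,1]$, are uniformly Lipschitz, so consecutive points of the sequence $\phi_K^{1-j/N}(z_j)$, $1\leq j\leq N$, differ by $O(1/N^2)$. Summing over $j$, we get
\[
z_N=\phi_K^1(z_1)+O(1/N).
\]
In view of \eqref{eq:ends}, the points $z_1$ have an accumulation point $z$ as $N\to\infty$, and it satisfies $|z|\leq\sqrt2\,r$ and $\phi^1_K(z)\in\Lambda$.

In the general case, choose a smooth function $\beta\colon\R\to(-r^2/2,r^2/2)$ equal to the identity near the compact set $K(\Lambda)$, which contains $0$. The first case applies to $\beta\circ K$ and gives an orbit of $X_{\beta\circ K}=\beta'(K)X_K$ ending on $\Lambda$. Along this orbit $K$ is constant, with value in $K(\Lambda)$. So $\beta'(K)=1$ there, and it is an orbit of $X_K$.
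\end{proof}

\section{$C^0$--rigidity of coisotropic submanifolds and of their leaves}\label{sec:rigidity}

We first pass to the limit in Lemma \ref{lemm:chord}, and then deduce the theorem.

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Work in a coisotropic chart with origin $p$. Let $B\subset U$ be a closed ball about $p=0$ in this chart, and let $W$ be the image of its interior under $\theta$. Let $H\in C_c^\infty(W)$ vanish on $\theta(C)$. Since $H$ may be replaced by $tH$, it suffices to treat $t=1$.

Take symplectic embeddings $\theta_i$ converging to $\theta$ uniformly on $B$. The compact set $\theta(\partial B)$ misses the support of $H$, hence so does $\theta_i(\partial B)$ for large $i$. Therefore $H\circ\theta_i|_B$ extends by zero to a function $K_i\in C_c^\infty(\R^{2n})$. Its flow preserves $B$ and, $\theta_i$ being symplectic,
\begin{equation}\label{eq:conj}
\phi_H^1\circ\theta_i=\theta_i\circ\phi_{K_i}^1\qquad\text{on } B .
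\end{equation}

Let $\Lambda$ be a Lagrangian linear subspace contained in $\{y''=0\}$. Then $H\circ\theta$ vanishes on $\Lambda\cap B$, so $K_i\to0$ uniformly on $\Lambda$. For large $i$, Lemma \ref{lemm:chord} gives points $z_i\to p$ with $\phi^1_{K_i}(z_i)\in\Lambda\cap B$. By \eqref{eq:conj}, $\phi_H^1(\theta_i(z_i))\in\theta_i(\Lambda\cap B)$. As $\Lambda\cap B$ is compact and $\theta_i\to\theta$ uniformly on $B$, we obtain in the limit
\[
\phi_H^1(\theta(p))\in\theta(\Lambda\cap B).
\]
Apply this to $\Lambda_1=\{y'=0,\ y''=0\}$ and to $\Lambda_2=\{x'=0,\ y''=0\}$. Since $\theta$ is injective, $\phi_H^1(\theta(p))\in\theta(\Lambda_1\cap\Lambda_2\cap B)$. Finally, $\Lambda_1\cap\Lambda_2\cap B$ is a ball about $p$ in the $x''$--subspace, and so it lies in $\F(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Replace $C$ by $C\cap U$. Let $p\in C$ and $p'=\theta(p)$, and let $W$ be given by Proposition \ref{prop:flow}. Cutting off local equations of $C'$, we get functions $f_1,\dots,f_k\in C_c^\infty(W)$ which vanish on $C'$ and whose differentials at $p'$ form a basis of the annihilator of $T_{p'}C'$. The vectors $X_{f_j}(p')$ then form a basis of $(T_{p'}C')^\omega$. Hence the differential at $0$ of the smooth map
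\[
\Phi\colon\R^k\to V,\qquad \Phi(a)=\phi^1_{a_1f_1+\dots+a_kf_k}(p'),
\]
is an isomorphism onto $(T_{p'}C')^\omega$. By Proposition \ref{prop:flow},
\begin{equation}\label{eq:sweep}
\Phi(\R^k)\subset\theta(\F(p))\subset C' .
\end{equation}
It follows that $(T_{p'}C')^\omega\subset T_{p'}C'$. As $p$ was arbitrary, $C'$ is coisotropic.

Let $\F'$ be its characteristic foliation. Since the $f_j$ vanish on $C'$, the fields $X_{f_j}$ are tangent to the leaves of $\F'$. So, near $0$, $\Phi$ is a smooth map into the leaf $\F'(p')$, and by the inverse function theorem its image contains a neighborhood of $p'$ in that leaf. By \eqref{eq:sweep}, $\theta^{-1}$ sends this neighborhood into $\F(p)$. This holds at every point of $C'$, which means that $q\mapsto\F(\theta^{-1}(q))$ is locally constant on each leaf of $\F'$. Leaves are connected, so $\theta^{-1}(\F'(p'))\subset\F(p)$.

Now that $C'$ is known to be coisotropic, the same argument applies to $\theta^{-1}$ and gives $\theta(\F(p))\subset\F'(p')$. Hence $\theta(\F(p))=\F'(p')$.
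\end{proof}

The approximating embeddings were used only on small balls. The proof thus applies unchanged when $\theta$ and $\theta^{-1}$ are only locally limits of symplectic embeddings.

\appendix
\section{The results for continuous Hamiltonians}\label{sec:appendix}

In \cite{HLS}, Theorem \ref{theo:main} is derived from a theorem on continuous Hamiltonian flows. Here we go in the opposite direction, by means of the classical suspension construction.

Let $H_i\colon[0,1]\times M\to\R$ be smooth Hamiltonians supported in a fixed compact set. Suppose that they converge uniformly to a function $H$, and that their flows converge uniformly to an isotopy of homeomorphisms $\phi^t$. Following M\"uller and Oh \cite{MO}, we say that $H$ generates $\phi^t$.

\begin{theo}[{\cite[Theorems 3 and 5]{HLS}}]\label{theo:dyn}
Let $H$ generate $\phi^t$, and let $C$ be a connected coisotropic submanifold which is a closed subset of $M$.
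\begin{enumerate}
\item Every $H_t$ is constant on $C$ if and only if every $\phi^t$ preserves $C$ and each of its characteristic leaves.
\item Every $H_t$ is constant on each characteristic leaf if and only if every $\phi^t$ preserves $C$.
\end{enumerate}
\end{theo}

\begin{proof}
Replacing $\phi^t$ by $\phi^{\sin^2t}$ and $H_t$ by $\sin(2t)H_{\sin^2t}$, we let time run over $\R$. By continuity, this changes none of the conditions above. Equip $M\times\R^2$ with $\omega+dt\wedge d\tau$. The map
\[
\Theta(z,t,\tau)=\big(\phi^t(z),\ t,\ \tau-H_t(\phi^t(z))\big)
\]
is a symplectic homeomorphism. Indeed, the same formula for $H_i$ defines symplectic diffeomorphisms, which converge to $\Theta$ and whose inverses converge to $\Theta^{-1}$. The submanifold $\widehat C=C\times\R\times\{0\}$ is coisotropic, with leaves $\F(p)\times\R\times\{0\}$.

After restricting the homeomorphism and cutting off, Proposition \ref{prop:flow} applies, for small times, to any smooth function which vanishes on the image of the coisotropic near the point considered. We draw two consequences. They use neither compact supports nor the closedness of $C$.

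\smallskip
(a) \emph{Suppose that every $H_t$ vanishes on $C$. If $p=\phi^s(q)\in C$, then $\phi^t(q)\in\F(p)$ for $t$ near $s$.}

Indeed, the function $\tau$ vanishes on $\Theta^{-1}(\widehat C)$, which contains the point $(q,s,0)=\Theta^{-1}(p,s,0)$. Its flow is translation in $t$. So $\Theta(q,t,0)$ lies in $\F(p)\times\R\times\{0\}$ for $t$ near $s$.

\smallskip
(b) \emph{Fix $s$, and suppose that $\phi^t(\phi^s)^{-1}(z)\in C$ for all $(z,t)$ in a neighborhood of $C\times\{s\}$ in $C\times\R$. Then $H_s$ is constant on each leaf.}

To see this, define $\Theta$ with $\phi^t(\phi^s)^{-1}$ in place of $\phi^t$. Let $p\in C$ and let $f\in C^\infty_c(M)$ vanish on $C$. As a function on $M\times\R^2$, $f$ vanishes on $\Theta(\widehat C)$ near $\Theta(p,s,0)=(p,s,-H_s(p))$. Hence, for small $u$,
\[
(\phi_f^u(p),s,-H_s(p))\in\Theta(\widehat C)\subset\{(z,t,\tau)\mid\tau=-H_t(z)\},
\]
that is, $H_s(\phi_f^u(p))=H_s(p)$. Since $p$ is arbitrary, $H_s$ is constant along all orbit segments of $X_f$ in $C$. As $f$ varies, the segments starting at $p$ fill a neighborhood of $p$ in its leaf, as in the proof of Theorem \ref{theo:main}. This proves (b).

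\smallskip
Suppose that every $H_t$ is constant on $C$. Subtracting a function of time, we may assume that it vanishes there. For $q\in M$, the set $\{t\mid\phi^t(q)\in C\}$ is closed. By (a) it is also open, and the leaf through $\phi^t(q)$ is locally constant on it. This gives the direct implication in (1). The converse implication in (2) follows at once from (b).

For the other two implications we use the graph of the foliation, as \cite{HLS} does for (2). Let $B$ be an open ball about the origin of a coisotropic chart, and let $\Gamma$ be the set of pairs $(z,z')$ lying on a common leaf of $C\cap B$. It is a connected Lagrangian submanifold of $(M\times M,\omega\oplus-\omega)$.

Suppose that every $H_t$ is constant on leaves. Then $H_t(z)-H_t(z')$, which generates $\phi^t\times\phi^t$, vanishes on every such $\Gamma$. Applying (a) to $\Gamma$ and the point $(q,q)$ shows that the closed set $\{t\mid\phi^t(q)\in C\}$ is open, for each $q\in M$. Hence $\phi^t(C)=C$.

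Finally, suppose that every $\phi^t$ preserves $C$ and each leaf. A leaf of $C$ contains at most countably many leaves of $C\cap B$, so a path which stays in $B$ and in one leaf of $C$ stays in one leaf of $C\cap B$. Therefore (b) applies, for every $s$, to $\Gamma$ and the isotopy $\phi^t\times\mathrm{Id}$, which is generated by $(z,z')\mapsto H_t(z)$. As $\Gamma$ is a single leaf, $H_s$ is constant on $C\cap B$. Since $C$ is connected, $H_s$ is constant on $C$.
\end{proof}

\end{document}
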